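\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\allowdisplaybreaks

\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\nn}{\mathbb N}
\newcommand{\zz}{\mathbb Z}
\newcommand{\cP}{\mathcal P_s}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\wT}{\widetilde T}
\newcommand{\ls}{\lesssim}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\JN}{JN_{(p,q,s)_\alpha}^{\mathrm{con}}(\rn)}
\newcommand{\JNd}{JN_{(p',q',s)_\alpha}^{\mathrm{con}}(\rn)}
\newcommand{\HK}{HK_{(p,q,s)_\alpha}^{\mathrm{con}}(\rn)}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

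\begin{document}

\title{\bf\Large A Short Proof of the Boundedness of Calder\'on--Zygmund
Operators on Special John--Nirenberg--Campanato and Hardy-Type Spaces
via Congruent Cubes
\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 42B20; Secondary 42B30, 42B35.
\endgraf {\it Key words and phrases.} Calder\'on--Zygmund operator,
John--Nirenberg--Campanato space, Hardy-type space, atom, polymer.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad
Let $T$ be a Calder\'on--Zygmund singular integral operator of order $s$
and regularity $\delta$, and let $\alpha<\frac{s+\delta}{n}$.
Jia, Tao, Yang, Yuan, and Zhang proved that the condition
$T^*(x^\gamma)=0$, $|\gamma|\le s$, characterizes the boundedness of the
modified operator $\wT$ on $\JN$ and, when $\alpha>\frac1q-\frac1p$,
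that of $T$ on the Hardy-type space $\HK$. This article derives both
theorems from two elementary facts. The image of an atom on a cube $Q$ is a
telescoping series of atoms on the dilates of $Q$, and the $t$-fold dilates of
disjoint congruent cubes fall into at most $(3t)^n$ disjoint families.
The proof needs neither molecules nor the duality theorem for these spaces.
It also removes the restriction $\alpha>\frac1q-\frac1p$, which answers a
question of those authors.}
\end{minipage}
\end{center}

\section{Introduction}

For $q\in[1,\infty]$, let $L^q(E)$ and $L^q_\loc(\rn)$ be the usual Lebesgue
spaces, and write $\fint_E:=|E|^{-1}\int_E$. Cubes have sides parallel to the
axes. For $s\in\zz_+:=\{0,1,\ldots\}$, let $\cP$ be the space of polynomials of
degree at most $s$. Given a cube $Q$ and $f\in L^1(Q)$, let $P_Qf$ be the element
of $\cP$ for which $\int_Q(f-P_Qf)P=0$ for all $P\in\cP$.

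Along with BMO, John and Nirenberg \cite{JN} considered the space $JN_p$,
whose norm is an $\ell^p$ sum of mean oscillations over disjoint cubes.
Dafni et al.\ \cite{DHKY} described a predual of $JN_p$ in terms of
$\ell^p$ combinations of disjointly supported atoms, called polymers.
Tao et al.\ \cite{TYY} developed a Campanato version of this theory.
Jia et al.\ \cite{J1} then required the cubes to have the same size, which gives
the spaces studied here. By a \emph{congruent family} we mean a finite or
countable collection of cubes with a common side length and pairwise
disjoint interiors.

\begin{definition}\label{d-JN}
Let $p\in[1,\infty]$, $q\in[1,\infty)$, $s\in\zz_+$, and $\alpha\in\mathbb R$.
For $f\in L^q_\loc(\rn)$ and a cube $Q$, put
$$\osc_{p,q}(f,Q):=|Q|^{\frac1p-\frac1q-\alpha}\|f-P_Qf\|_{L^q(Q)}.$$
The \emph{special John--Nirenberg--Campanato space via congruent cubes}
$\JN$ consists of those $f$ for which
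$$\|f\|_{\JN}:=\sup\big\|\{\osc_{p,q}(f,Q_j)\}_j\big\|_{\ell^p}<\infty,$$
where $\{Q_j\}_j$ runs over all congruent families.
\end{definition}

This seminorm vanishes exactly on $\cP$, and $p=\infty$ gives the Campanato
space. See Bai et al.\ \cite{BPYYZ} for the dependence of the space on $q$.

Let $T$ be an $s$-order Calder\'on--Zygmund singular integral operator with
regularity $\delta$, and let $\wT$ be its transpose, modified so as to act on
growing functions (Definitions \ref{d-T} and \ref{d-wT}).
The two main theorems of Jia et al.\ \cite[Theorems 2.25 and 3.20]{J2} say that
each of the following is equivalent to $T^*(x^\gamma)=0$ for all $|\gamma|\le s$:
\begin{enumerate}
\item[(A)] $\wT$ is bounded on $\JN$, where $p\in[1,\infty]$, $q\in(1,\infty)$,
and $\alpha<\frac{s+\delta}n$;
\item[(B)] $T$ extends to a bounded operator on the Hardy-type space $\HK$
whose adjoint is $\wT$, where $p,q\in(1,\infty)$ and
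$\frac1q-\frac1p<\alpha<\frac{s+\delta}n$.
\end{enumerate}
Whether the lower bound on $\alpha$ in (B) can be dropped is left open in
\cite[Remark 3.21(ii)]{J2}.

In \cite{J2}, (A) rests on a four-term splitting of $\wT f$, a separate study of
$\wT$ on polynomials, and a description of the norm by balls taken from
\cite{J1}. For (B), molecules are introduced and decomposed by means of dual
polynomial bases on annuli and Abel summation. The passage from a single atom to
the whole space then uses the completeness of $\HK$, as well as the duality
theorem of \cite{J1} and the equivalent norm it provides. The resulting criterion
is applied to fractional integrals in \cite{J3}. Chen et al.\ \cite{CJY} carried
the method of (A) over to ball Campanato-type spaces, and Chen et al.\ \cite{CYY}
treated matrix-weighted Campanato spaces and, through duality, the
corresponding Hardy spaces. We know of no other proof of (A) and (B).

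Here we prove (A) and (B) by one argument (Theorems \ref{t-JN} and \ref{t-HK}),
with no lower bound on $\alpha$. Put $\rho:=2\sqrt n$. For an atom $a$ on a cube
$Q$, a telescoping sum gives
\begin{equation}\label{e-idea}
Ta=C\sum_{k=1}^\infty\rho^{-k(s+\delta-n\alpha+n/p')}a_k,
\qquad a_k\text{ an atom on }\rho^kQ.
\end{equation}
If $Q$ runs through a congruent family, then for fixed $k$ the cubes $\rho^kQ$
are again of equal size, and they split into $O(\rho^{kn})$ congruent families.
The splitting costs a factor $\rho^{kn/p'}$, so what remains is the convergent
series $\sum_k\rho^{-k(s+\delta-n\alpha)}$. Testing \eqref{e-idea} against a
function proves (A), and summing it over a polymer proves (B). Beyond elementary
analysis, the only input is the classical $L^q$ theory of singular integrals
(Lemma \ref{l-CZ}). No result of \cite{J1,J2} is used.

The ingredients have precedents. Decomposing a decaying function with vanishing
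moments into atoms belongs to the molecular theory of Taibleson and Weiss
\cite{TW}. The telescoping form used here is taken from the anisotropic theory;
see Bownik \cite[Section 9]{Bo} and Wang \cite[Lemma 4.3]{W}. Congruent cubes are
sorted into disjoint subfamilies in \cite[Lemma 2.3]{J2} and \cite{TYYQ}.
The identity \eqref{e-dual} below occurs, in two special cases, in
\cite[Lemmas 2.15 and 3.19]{J2}. What shortens the proof is to establish that
identity first, for a class containing both $\cP$ and $\JN$, and then to group the
atoms of \eqref{e-idea} by scale rather than estimate each $Ta$ as a whole.

The article has two further sections.

Section \ref{s-JN} concerns $\JN$. We construct $\wT$ in Subsection \ref{ss-wT},
obtain \eqref{e-idea} and the splitting lemma in Subsection \ref{ss-atoms}, and
prove (A) in Subsection \ref{ss-JN}.

Section \ref{s-HK} concerns $\HK$. Subsection \ref{ss-HK} gives its definition and
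three immediate properties, and Subsection \ref{ss-THK} proves (B).

We close with notation. We put $\nn:=\{1,2,\ldots\}$ and $\frac1p+\frac1{p'}=1$.
The cube with center $z$ and side length $\ell$ is $Q_z(\ell)$, and $tQ$ and $tB$
are the concentric dilates of a cube $Q$ and a ball $B$. The space $L^q_s(Q)$
consists of all $a\in L^q(\rn)$ that vanish outside $Q$ and satisfy $\int aP=0$
for all $P\in\cP$. Integrals without a domain are over $\rn$, and all pairings are
bilinear. We write $u\ls v$ for $u\le Cv$, where $C$ depends only on $n$, the
indices, and $T$, unless we say otherwise. Statement numbers in \cite{J2} refer to
the arXiv version.

\section{Calder\'on--Zygmund Operators on $\JN$}\label{s-JN}

We first record the one fact about polynomials that is needed.
If $Q=Q_z(\ell)$, $f\in L^1(Q)$, and $x\in\rn$, then
\begin{equation}\label{e-P}
|P_Qf(x)|\ls\Big(1+\frac{|x-z|}\ell\Big)^s
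\max_{|\gamma|\le s}\Big|\fint_Qf(y)\Big(\frac{y-z}\ell\Big)^\gamma dy\Big|
\le\Big(1+\frac{|x-z|}\ell\Big)^s\fint_Q|f|.
\end{equation}
To see this, rescale to $Q=Q_0(1)$. The maximum does not change when $f$ is
replaced by $P_Qf$. It is a norm on the finite-dimensional space $\cP$, so it
controls the coefficients of $P_Qf$. By \eqref{e-P}, $P_Q$ is bounded on $L^q(Q)$
uniformly in $Q$.

\subsection{Modified Calder\'on--Zygmund Operators}\label{ss-wT}

\begin{definition}\label{d-T}
Let $s\in\zz_+$ and $\delta\in(0,1]$. A measurable function $K(x,y)$, defined for
$x\ne y$, is an \emph{$s$-order standard kernel with regularity $\delta$} if, for
all $|\gamma|\le s$ and $|x-y|\ge2|y-w|$,
$$|\partial_y^\gamma K(x,y)|\le\frac C{|x-y|^{n+|\gamma|}},\qquad
|\partial_y^\gamma K(x,y)-\partial_y^\gamma K(x,w)|
\le\frac{C|y-w|^\delta}{|x-y|^{n+|\gamma|+\delta}},$$
and the same holds with the two variables of $K$ exchanged. A bounded linear
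operator $T$ on $L^2(\rn)$ is an \emph{$s$-order Calder\'on--Zygmund singular
integral operator} with kernel $K$ if, for every $h\in L^2(\rn)$,
$$T_\eta h(x):=\int_{\rn\setminus B(x,\eta)}K(x,y)h(y)\,dy\to Th(x)
\quad\text{almost everywhere as }\eta\to0^+.$$
\end{definition}

From now on $s$, $\delta$, $K$, and $T$ are fixed as in this definition, and
$$\sigma:=s+\delta.$$
The next lemma is the classical consequence of the $L^q$ bounds for $T$ and for
$\sup_\eta|T_\eta h|$; see \cite[Theorems 5.10 and 5.14 and p.\,102]{Duo}.

\begin{lemma}\label{l-CZ}
Let $q\in(1,\infty)$. Then $T$ extends boundedly to $L^q(\rn)$ and, for
$h\in L^q(\rn)$, $T_\eta h\to Th$ almost everywhere and in $L^q(\rn)$.
\end{lemma}

Let $K_z(x,\cdot)\in\cP$ be the Taylor polynomial of order $s$ of $K(x,\cdot)$ at
$z\ne x$. Taylor's formula and the H\"older estimate with $|\gamma|=s$ give
\begin{equation}\label{e-Taylor}
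|K(x,y)-K_z(x,y)|\ls\frac{|y-z|^\sigma}{|x-z|^{n+\sigma}}
\qquad\text{if }|x-z|\ge2|y-z|.
\end{equation}
Let $Q=Q_z(\ell)$ and $a\in L^q_s(Q)$ with $q\in(1,\infty)$. Since $a$ annihilates
$K_z(x,\cdot)$,
\begin{equation}\label{e-decay}
|Ta(x)|\ls\frac{\ell^\sigma\|a\|_{L^1(\rn)}}{|x-z|^{n+\sigma}}
\qquad\text{for almost every $x$ with }|x-z|\ge\sqrt n\,\ell.
\end{equation}
Hence $fTa$ is integrable for every $f\in\cG^{q'}$, where
$$\cG^r:=\Big\{f\in L^r_\loc(\rn):\
\int\frac{|f(x)|}{(1+|x|)^{n+\sigma}}\,dx<\infty\Big\}.$$
Note that $\cP\subset\cG^r$, because $s<\sigma$. The condition
``$T^*(x^\gamma)=0$ for all $|\gamma|\le s$'' means, as in \cite{J2}, that
\begin{equation}\label{e-V}
\int P\,Ta=0\quad\text{for all $P\in\cP$, all cubes $Q$, and all $a\in L^2_s(Q)$.}
\end{equation}

\begin{lemma}\label{l-growth}
If $p\in[1,\infty]$, $q\in(1,\infty)$, and $\alpha<\sigma/n$, then
$\JN\subset\cG^q$.
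\end{lemma}

\begin{proof}
Let $f\in\JN$; the constants in this proof may depend on $f$. Choose $\tau$ with
$\max\{s,n\alpha\}<\tau<\sigma$. For $k\in\zz_+$, put $R_k:=Q_0(2^k)$ and
$P_k:=P_{R_k}f$. By H\"older's inequality,
$$\fint_{R_k}|f-P_k|\le|R_k|^{\alpha-\frac1p}\osc_{p,q}(f,R_k)\ls2^{k\tau}.$$
Since $P_{k+1}-P_k=P_{R_k}(P_{k+1}-f)$, \eqref{e-P} gives
$|P_{k+1}-P_k|\ls2^{(m-k)s}2^{k\tau}$ on $R_m$ for $m>k$. Also $|P_0|\ls2^{ms}$ on
$R_m$. Summing over $k<m$ and using $\tau>s$, we get $|P_m|\ls2^{m\tau}$ on $R_m$.
Thus $\fint_{R_m}|f|\ls2^{m\tau}$, and the integral defining $\cG^q$ is at most a
constant times $\sum_m2^{m(\tau-\sigma)}<\infty$.
\end{proof}

The following operator is that of \cite[Definition 2.11]{J2}, which is modeled on
Nakai \cite[Section 4]{N}.

\begin{definition}\label{d-wT}
Fix a ball $B_0=B(x_0,r_0)$. For $f\in\cG^r$ with $r\in(1,\infty)$, put
$$\wT_\eta f(y):=\int_{\rn\setminus B(y,\eta)}
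\big[K(x,y)-K_{x_0}(x,y)\one_{\rn\setminus B_0}(x)\big]f(x)\,dx.$$
The \emph{modified Calder\'on--Zygmund operator} is
$\wT f:=\lim_{\eta\to0^+}\wT_\eta f$.
\end{definition}

We take the limit in the sense of distributions, so it does not depend on $r$.
It always exists, as we show next, and it equals the pointwise limit used in
\cite{J2} whenever the latter exists; see Remark \ref{r-pointwise}.

\begin{proposition}\label{p-dual}
Let $q\in(1,\infty)$ and $f\in\cG^{q'}$. Then $\wT_\eta f$ converges weakly in
$L^{q'}(B)$ for every ball $B$. Moreover, for every cube $Q$ and $a\in L^q_s(Q)$,
\begin{equation}\label{e-dual}
\int a\,\wT f=\int f\,Ta.
\end{equation}
\end{proposition}

\begin{proof}
It suffices to consider $B=B(x_0,R)$ containing $B_0$ and $Q$. For $y\in B$ and
$\eta<R$, we have $\wT_\eta f(y)=\mathrm I_\eta(y)-\mathrm{II}_\eta(y)+\mathrm{III}(y)$,
where
\begin{gather*}
\mathrm I_\eta(y):=\int_{2B\setminus B(y,\eta)}K(x,y)f(x)\,dx,\qquad
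\mathrm{II}_\eta(y):=\int_{2B\setminus(B_0\cup B(y,\eta))}K_{x_0}(x,y)f(x)\,dx,\\
\mathrm{III}(y):=\int_{\rn\setminus2B}[K(x,y)-K_{x_0}(x,y)]f(x)\,dx.
\end{gather*}
For $h\in L^q(B)$, extended by zero, Fubini's theorem and Lemma \ref{l-CZ} give
$$\int_Bh\,\mathrm I_\eta=\int_{2B}f\,T_\eta h\to\int_{2B}f\,Th.$$
The limit is a bounded functional of $h$, so $\mathrm I_\eta$ converges weakly in
$L^{q'}(B)$. As $K_{x_0}$ is bounded on $(2B\setminus B_0)\times B$,
$\mathrm{II}_\eta$ converges uniformly on $B$ to the polynomial
$\int_{2B\setminus B_0}K_{x_0}(x,\cdot)f(x)\,dx\in\cP$. By \eqref{e-Taylor}, the
integral $\mathrm{III}(y)$ converges absolutely, with a bound uniform in $y\in B$.
This proves the weak convergence.

Now pair the three limits with $a$. The first gives $\int_{2B}f\,Ta$ and the second
gives $0$. The third gives $\int_{\rn\setminus2B}f\,Ta$, by Fubini's theorem and
because $a$ annihilates $K_{x_0}(x,\cdot)$. Their sum is \eqref{e-dual}.
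\end{proof}

\subsection{Atoms and Their Images}\label{ss-atoms}

In this subsection $p\in[1,\infty]$, $q\in(1,\infty)$, and $\alpha\in\mathbb R$.

\begin{definition}
A \emph{$(p,q,s)_\alpha$-atom on a cube $Q$}, or simply an \emph{atom on $Q$}, is a
function $a\in L^q_s(Q)$ with $\|a\|_{L^q(\rn)}\le|Q|^{\frac1q-\frac1p-\alpha}$.
\end{definition}

\begin{lemma}\label{l-norm}
For $h\in L^{q'}_\loc(\rn)$ and a cube $Q$,
$$\sup_a\Big|\int ah\Big|\le\osc_{p',q'}(h,Q)\ls\sup_a\Big|\int ah\Big|,$$
where $a$ runs over the atoms on $Q$. In particular, $h$ annihilates all atoms if
and only if $h\in\cP$.
\end{lemma}

\begin{proof}
Note that $\frac1{p'}-\frac1{q'}=\frac1q-\frac1p$. The first bound is H\"older's
inequality applied to $\int ah=\int a(h-P_Qh)$. For the second, choose $u$ with
$\|u\|_{L^q(Q)}=|Q|^{\frac1q-\frac1p-\alpha}$ and
$\int_Qu(h-P_Qh)=\osc_{p',q'}(h,Q)$. By \eqref{e-P}, $b:=(u-P_Qu)\one_Q$ is a
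bounded multiple of an atom on $Q$, and
$\int bh=\int_Q(u-P_Qu)(h-P_Qh)=\int_Qu(h-P_Qh)$.
\end{proof}

By \eqref{e-dual} and this lemma, a different choice of $B_0$ changes $\wT f$ only
by an element of $\cP$. The same two facts give the following version of
\cite[Proposition 2.16 and Corollary 2.18]{J2}.

\begin{corollary}\label{c-V}
Condition \eqref{e-V} is equivalent to $\wT(\cP)\subset\cP$. If it holds, then it
also holds with $L^q_s(Q)$ in place of $L^2_s(Q)$.
\end{corollary}

\begin{proof}
Let $P\in\cP$ and fix any $q\in(1,\infty)$. By \eqref{e-dual} and Lemma
\ref{l-norm}, $\int P\,Ta=0$ for all $Q$ and all $a\in L^q_s(Q)$ if and only if
$\wT P\in\cP$. The latter condition does not involve $q$.
\end{proof}

We come to the two facts on which both theorems rest. Put
$$\rho:=2\sqrt n\qquad\text{and}\qquad\theta:=\sigma-n\alpha+\frac n{p'}.$$

\begin{proposition}\label{p-atoms}
Assume \eqref{e-V}. There is a constant $C_0$ such that, for every atom $a$ on a
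cube $Q$, there are atoms $a_k$ on $\rho^kQ$, $k\in\nn$, with
$$\int f\,Ta=C_0\sum_{k=1}^\infty\rho^{-k\theta}\int fa_k
\qquad\text{for all }f\in\cG^{q'}.$$
\end{proposition}

\begin{proof}
Write $Q=Q_z(\ell)$, $Q_k:=\rho^kQ$, and $A:=|Q|^{-\frac1p-\alpha}$. Then
$\|a\|_{L^q(\rn)}\le A|Q|^{1/q}$ and $\|a\|_{L^1(\rn)}\le A\ell^n$. Let
$$m:=Ta,\qquad m_0:=0,\qquad m_k:=(m-P_{Q_k}m)\one_{Q_k}\in L^q_s(Q_k)\quad(k\in\nn).$$
We claim that, for $k\in\nn$ and almost every $x$,
\begin{equation}\label{e-rem}
|m(x)-m_k(x)|\ls A\Big(\rho^k+\frac{|x-z|}\ell\Big)^{-n-\sigma}.
\end{equation}
Outside $Q_k$ we have $m_k=0$ and $|x-z|\ge\rho^k\ell/2\ge\sqrt n\,\ell$, so
\eqref{e-rem} follows from \eqref{e-decay}. On $Q_k$ we have $m-m_k=P_{Q_k}m$.
By Corollary \ref{c-V}, $m$ annihilates $\cP$, so its moments over $Q_k$ are the
negatives of its moments over the complement. For $|\gamma|\le s<\sigma$,
\eqref{e-decay} therefore gives
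$$\Big|\fint_{Q_k}m(y)\Big(\frac{y-z}{\rho^k\ell}\Big)^\gamma dy\Big|
\ls\frac A{|Q_k|}\int_{\rn\setminus Q_k}\Big(\frac\ell{|y-z|}\Big)^{n+\sigma}
\Big(\frac{|y-z|}{\rho^k\ell}\Big)^{|\gamma|}dy\ls A\rho^{-k(n+\sigma)}.$$
By \eqref{e-P}, $|P_{Q_k}m|\ls A\rho^{-k(n+\sigma)}$ on $Q_k$, which proves
\eqref{e-rem}.

The difference $b_k:=m_k-m_{k-1}$ belongs to $L^q_s(Q_k)$, and
$$\|b_k\|_{L^q(\rn)}\le C_0A\rho^{-k(n+\sigma)}|Q_k|^{\frac1q}
=C_0\rho^{-k\theta}|Q_k|^{\frac1q-\frac1p-\alpha}.$$
For $k\ge2$ the inequality follows from \eqref{e-rem} for $k$ and $k-1$. For $k=1$
it follows from the $L^q$ boundedness of $P_{Q_1}$ and $T$. Thus
$a_k:=C_0^{-1}\rho^{k\theta}b_k$ is an atom on $Q_k$. Finally, for $f\in\cG^{q'}$,
\eqref{e-rem} and dominated convergence give
$\sum_{k=1}^N\int fb_k=\int fm_N\to\int fm$ as $N\to\infty$.
\end{proof}

\begin{lemma}\label{l-split}
Let $\{Q_j\}_{j\in J}$ be a congruent family and $t\ge1$. Then $J$ can be
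partitioned into at most $(3t)^n$ classes such that, within each class, the cubes
$tQ_j$ form a congruent family.
\end{lemma}

\begin{proof}
If the interiors of $tQ_i$ and $tQ_j$ meet, then $Q_i\subset(2t+1)Q_j\subset3tQ_j$.
Comparing volumes, for each $j$ there are at most $N:=\lfloor(3t)^n\rfloor$ such
$i$, including $j$ itself. Enumerate $J$, and give each $j$ in turn a label in
$\{1,\ldots,N\}$ that has not been given to any earlier such $i$. Indices with the
same label form a class.
\end{proof}

\subsection{Boundedness of $\wT$}\label{ss-JN}

\begin{theorem}\label{t-JN}
Let $T$ be as in Definition \ref{d-T}, $p\in[1,\infty]$, $q\in(1,\infty)$, and
$\alpha\in(-\infty,\frac{s+\delta}n)$. Then $\wT$ is bounded on $\JN$ if and only
if $T^*(x^\gamma)=0$ for all $\gamma\in\zz_+^n$ with $|\gamma|\le s$.
\end{theorem}

\begin{proof}
The range of $(p,q)$ is invariant under conjugation, so we may prove the theorem
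for $X:=\JNd$. We write $\osc:=\osc_{p',q'}$. By Lemma \ref{l-growth} and
Proposition \ref{p-dual}, $\wT$ maps $X$ into $L^{q'}_\loc(\rn)$.

If $\wT$ is bounded on $X$, it preserves the null space $\cP$ of the seminorm.
Then \eqref{e-V} holds by Corollary \ref{c-V}.

Conversely, assume \eqref{e-V} and let $f\in X$. For each cube $Q$, Lemma
\ref{l-norm}, \eqref{e-dual}, and Proposition \ref{p-atoms} give
$$\osc(\wT f,Q)\ls\sup_{a\text{ atom on }Q}\Big|\int f\,Ta\Big|
\ls\sum_{k=1}^\infty\rho^{-k\theta}\osc(f,\rho^kQ).$$
Let $\{Q_j\}_j$ be a congruent family. By Lemma \ref{l-split},
$\|\{\osc(f,\rho^kQ_j)\}_j\|_{\ell^{p'}}\le(3\rho^k)^{n/p'}\|f\|_X$.
The triangle inequality in $\ell^{p'}$ now yields
$$\big\|\{\osc(\wT f,Q_j)\}_j\big\|_{\ell^{p'}}
\ls\sum_{k=1}^\infty\rho^{-k(\sigma-n\alpha)}\|f\|_X\ls\|f\|_X,$$
since $n\alpha<\sigma$. Take the supremum over all congruent families.
\end{proof}

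\begin{remark}\label{r-pointwise}
(i) If $\wT_\eta f$ converges almost everywhere, then by Egorov's theorem its
pointwise limit equals its weak limit $\wT f$. The proof of pointwise convergence
in \cite[Proposition 2.22]{J2} uses a singular integral operator with kernel
$K(y,x)$. Whenever such an operator exists, Lemma \ref{l-CZ} applied to it shows
that the term $\mathrm I_\eta$ above converges almost everywhere, and hence so
does $\wT_\eta f$. Thus Theorem \ref{t-JN} contains the pointwise formulation.

(ii) Without such a hypothesis the pointwise limit can fail to exist, which is why
we use weak limits. The following example is not needed elsewhere. Let $n=1$ and
$s=0$. Take an odd, nonzero $\psi\in C_c^\infty(\{1<|t|<2\})$ with
$\int_1^2\psi(t)\sin t\,dt=0$, and choose $t_0\in(1,2)$ with
$c:=\int_{t_0}^2\psi(t)\sin t\,dt\ne0$. Consider the standard kernel
$$K(x,y):=\sum_{k=1}^\infty2^k\psi(2^k(x-y))e^{i2^kx}.$$
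Each summand has integral zero in either variable. So, by the Cotlar--Stein lemma
\cite[Chapter VII]{St}, the corresponding series of operators converges strongly on
$L^2(\mathbb R)$ to an operator $T$, and $T$ satisfies \eqref{e-V}. As $\psi$ is
odd, $T_\eta h\to Th$ pointwise for $h\in C_c^\infty(\mathbb R)$. By the bound for
$\sup_\eta|T_\eta h|$, the convergence holds almost everywhere for all
$h\in L^2(\mathbb R)$. However, $\int_{|x-y|\ge\eta}K(x,y)\,dx$ equals $0$ for
$\eta=2^{-k}$ and $2ice^{i2^ky}$ for $\eta=2^{-k}t_0$. Hence $\wT_\eta1(y)$
diverges at every $y$.
\end{remark}

\section{Calder\'on--Zygmund Operators on $\HK$}\label{s-HK}

In this section $p\in[1,\infty)$ and $q\in(1,\infty)$. We abbreviate $X:=\JNd$ and
let $X^*$ be the space of linear functionals on $X$ that are bounded with respect
to its seminorm. Series in $X^*$ converge in the weak-$*$ sense, that is, after
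evaluation at each $f\in X$. A function $g$ acts on $X$ by
$\langle g,f\rangle:=\int gf$ whenever these integrals converge.

\subsection{Hardy-Type Spaces}\label{ss-HK}

Let $\{a_j\}_j$ be atoms on the respective cubes of a congruent family, and let
$\lambda=\{\lambda_j\}_j\in\ell^p$. By Lemma \ref{l-norm} and H\"older's inequality,
\begin{equation}\label{e-poly}
\sum_j|\lambda_j\langle a_j,f\rangle|\le\|\lambda\|_{\ell^p}\|f\|_X
\qquad(f\in X).
\end{equation}
So $\sum_j\lambda_ja_j$ converges in $X^*$. The next definition is that of
\cite{J1,J2}, with $p=1$ also allowed.

\begin{definition}
A \emph{polymer} is an element $g=\sum_j\lambda_ja_j$ of $X^*$ of the form just
described, and $[g]$ denotes the infimum of $\|\lambda\|_{\ell^p}$ over all such
representations. The \emph{Hardy-type space via congruent cubes} $HK:=\HK$ consists
of all $g=\sum_ig_i$ in $X^*$, where the $g_i$ are polymers with
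$\sum_i[g_i]<\infty$. The infimum of these sums is $\|g\|_{HK}$. The space of finite
linear combinations of atoms is denoted by $HK^{\mathrm{fin}}$.
\end{definition}

\begin{lemma}\label{l-HK}
\begin{enumerate}
\item[\rm(i)] $|\langle g,f\rangle|\le\|g\|_{HK}\|f\|_X$ for $g\in HK$ and $f\in X$.
\item[\rm(ii)] If $g=\sum_mg_m$ in $X^*$ with $g_m\in HK$ and
$\sum_m\|g_m\|_{HK}<\infty$, then $g\in HK$ and $\|g\|_{HK}\le\sum_m\|g_m\|_{HK}$.
\item[\rm(iii)] $HK^{\mathrm{fin}}$ is dense in $HK$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{e-poly}. For (ii), decompose each $g_m$ into polymers
with total cost at most $\|g_m\|_{HK}+2^{-m}\varepsilon$, and list all these
polymers in one sequence. By \eqref{e-poly} the order does not matter. Then let
$\varepsilon\to0^+$. For (iii), write $g=\sum_i\sum_j\lambda_{ij}a_{ij}$, where the
inner sums are polymers and $\sum_i\|\{\lambda_{ij}\}_j\|_{\ell^p}<\infty$. Then
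$$\Big\|g-\sum_{i,j\le N}\lambda_{ij}a_{ij}\Big\|_{HK}
\le\sum_{i\le N}\|\{\lambda_{ij}\}_{j>N}\|_{\ell^p}
+\sum_{i>N}\|\{\lambda_{ij}\}_j\|_{\ell^p}.$$
Since $p<\infty$, the right side tends to $0$ by dominated convergence.
\end{proof}

In particular, $\|\cdot\|_{HK}$ is a norm, by (i) and (ii).

\subsection{Boundedness of $T$}\label{ss-THK}

\begin{theorem}\label{t-HK}
Let $T$ be as in Definition \ref{d-T}, $p\in[1,\infty)$, $q\in(1,\infty)$, and
$\alpha\in(-\infty,\frac{s+\delta}n)$. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $\|Ta\|_{HK}\le C$ for all $(p,q,s)_\alpha$-atoms $a$, and $T$ has a
unique extension from $HK^{\mathrm{fin}}$ to a bounded linear operator on $\HK$.
Moreover, $\wT$ maps $\JNd$ into itself, and
\begin{equation}\label{e-adj}
\langle Tg,f\rangle=\langle g,\wT f\rangle
\qquad\text{for all }g\in\HK\text{ and }f\in\JNd.
\end{equation}
\item[\rm(ii)] $T^*(x^\gamma)=0$ for all $\gamma\in\zz_+^n$ with $|\gamma|\le s$.
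\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i), and let $P\in\cP$. Since $\|P\|_X=0$, \eqref{e-adj} gives
$\int a\,\wT P=\langle Ta,P\rangle=0$ for every atom $a$. So $\wT P\in\cP$ by Lemma
\ref{l-norm}, and (ii) follows from Corollary \ref{c-V}.

Assume (ii). By Theorem \ref{t-JN}, $\wT$ is bounded on $X$, so
$$\langle Sg,f\rangle:=\langle g,\wT f\rangle\qquad(g\in X^*,\ f\in X)$$
defines a linear map $S$ on $X^*$ that commutes with weak-$*$ convergent series. By
Lemma \ref{l-growth} and \eqref{e-dual}, $S$ agrees with $T$ on
$HK^{\mathrm{fin}}$. We show that $S$ is bounded on $HK$.

Let $g=\sum_j\lambda_ja_j$ be a polymer on the congruent family $\{Q_j\}_{j\in J}$.
Proposition \ref{p-atoms} provides atoms $a_{j,k}$ on $\rho^kQ_j$ such that
\begin{equation}\label{e-double}
\langle Sg,f\rangle=\sum_j\lambda_j\int f\,Ta_j
=C_0\sum_j\sum_{k=1}^\infty\rho^{-k\theta}\lambda_j\langle a_{j,k},f\rangle
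\qquad(f\in X).
\end{equation}
For each $k$, Lemma \ref{l-split} with $t=\rho^k$ partitions $J$ into classes
$J_{k,1},\ldots,J_{k,N_k}$, where $N_k\le(3\rho^k)^n$. Each
$$g_{k,\nu}:=\sum_{j\in J_{k,\nu}}\lambda_ja_{j,k}$$
is then a polymer. By H\"older's inequality in $\nu$,
$$\sum_{k=1}^\infty\rho^{-k\theta}\sum_{\nu=1}^{N_k}
\big\|\{\lambda_j\}_{j\in J_{k,\nu}}\big\|_{\ell^p}
\le\sum_{k=1}^\infty\rho^{-k\theta}N_k^{1/p'}\|\lambda\|_{\ell^p}
\ls\sum_{k=1}^\infty\rho^{-k(\sigma-n\alpha)}\|\lambda\|_{\ell^p}
\ls\|\lambda\|_{\ell^p}.$$
Together with \eqref{e-poly}, this shows that the double series in \eqref{e-double}
converges absolutely. We may therefore regroup it as
$Sg=C_0\sum_{k,\nu}\rho^{-k\theta}g_{k,\nu}$, and the same estimate gives
$\|Sg\|_{HK}\ls\|\lambda\|_{\ell^p}$. Hence $\|Sg\|_{HK}\ls[g]$ for every polymer
$g$. In particular, $\|Ta\|_{HK}\ls1$ for every atom $a$.

For a general $g=\sum_ig_i\in HK$, we have $Sg=\sum_iSg_i$, and Lemma
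\ref{l-HK}(ii) gives $\|Sg\|_{HK}\ls\sum_i[g_i]$. Taking the infimum, we obtain
$\|Sg\|_{HK}\ls\|g\|_{HK}$. So $S$ is a bounded extension of $T$. It satisfies
\eqref{e-adj} by definition, and it is unique by Lemma \ref{l-HK}(iii).
\end{proof}

\begin{remark}
Theorem \ref{t-HK} contains \cite[Theorem 3.20]{J2} and answers the question in
\cite[Remark 3.21(ii)]{J2} affirmatively. Within the added range
$\alpha\le\frac1q-\frac1p$, only the endpoint carries information. Indeed, if
$\alpha<\frac1q-\frac1p$ and $f\in X$, then
$$\|f-P_Qf\|_{L^{q'}(Q)}\le|Q|^{\alpha-\frac1q+\frac1p}\|f\|_X\to0
\qquad\text{as }Q\uparrow\rn,$$
so $X=\cP$ and $HK=\{0\}$. If instead $\alpha=\frac1q-\frac1p<\frac{s+\delta}n$,
then $X$ contains every $\varphi\in C_c^\infty(\rn)$, and so $HK\ne\{0\}$ by Lemma
\ref{l-norm}. To check this, take a congruent family of side length $\ell$. For
$\ell\le1$, the support of $\varphi$ meets $O(\ell^{-n})$ of its cubes, each with
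$\osc_{p',q'}(\varphi,Q)=O(\ell^{n/p'+s+1-n\alpha})$. For $\ell>1$, it meets $O(1)$
of them, each with $\osc_{p',q'}(\varphi,Q)=O(1)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BPYYZ} Z. Bai, H. Peng, D. Yang, W. Yuan and Y. Zhang, On VMO-type
characterizations of ball Banach Sobolev spaces and independence of integrable
index of special John--Nirenberg--Campanato spaces, arXiv:2611.19376.

\bibitem{Bo} M. Bownik, Anisotropic Hardy spaces and wavelets, Mem. Amer. Math.
Soc. 164 (2003), no. 781.

\bibitem{CJY} Y. Chen, H. Jia and D. Yang, Boundedness of Calder\'on--Zygmund
operators on ball Campanato-type function spaces, arXiv:2208.06266.

\bibitem{CYY} Y. Chen, D. Yang and W. Yuan, Matrix-weighted Campanato spaces:
duality and Calder\'on--Zygmund operators, arXiv:2508.15195.

\bibitem{DHKY} G. Dafni, T. Hyt\"onen, R. Korte and H. Yue, The space $JN_p$:
nontriviality and duality, J. Funct. Anal. 275 (2018), 577--603.

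\bibitem{Duo} J. Duoandikoetxea, Fourier Analysis, Graduate Studies in Mathematics
29, American Mathematical Society, Providence, RI, 2001.

\bibitem{J1} H. Jia, J. Tao, D. Yang, W. Yuan and Y. Zhang, Special
John--Nirenberg--Campanato spaces via congruent cubes, Sci. China Math. 65 (2022),
359--420.

\bibitem{J2} H. Jia, J. Tao, D. Yang, W. Yuan and Y. Zhang, Boundedness of
Calder\'on--Zygmund operators on special John--Nirenberg--Campanato and Hardy-type
spaces via congruent cubes, arXiv:2108.01517.

\bibitem{J3} H. Jia, J. Tao, D. Yang, W. Yuan and Y. Zhang, Boundedness of
fractional integrals on special John--Nirenberg--Campanato and Hardy-type spaces
via congruent cubes, arXiv:2108.01891.

\bibitem{JN} F. John and L. Nirenberg, On functions of bounded mean oscillation,
Comm. Pure Appl. Math. 14 (1961), 415--426.

\bibitem{N} E. Nakai, Singular and fractional integral operators on Campanato
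spaces with variable growth conditions, Rev. Mat. Complut. 23 (2010), 355--381.

\bibitem{St} E. M. Stein, Harmonic Analysis: Real-Variable Methods, Orthogonality,
and Oscillatory Integrals, Princeton University Press, Princeton, NJ, 1993.

\bibitem{TW} M. H. Taibleson and G. Weiss, The molecular characterization of
certain Hardy spaces, Ast\'erisque 77 (1980), 67--149.

\bibitem{TYY} J. Tao, D. Yang and W. Yuan, John--Nirenberg--Campanato spaces,
arXiv:1901.03831.

\bibitem{TYYQ} J. Tao, Z. Yang and W. Yuan, John--Nirenberg-$Q$ spaces via
congruent cubes, arXiv:2112.04293.

\bibitem{W} L.-A. D. Wang, A multiplier theorem on anisotropic Hardy spaces,
arXiv:1704.06971.

\end{thebibliography}

\end{document}
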